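\documentclass[pre,reprint]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{\left| #1 \right>}
\newcommand{\bra}[1]{\left< #1 \right|}
\newcommand{\tr}{\text{tr}}

\begin{document}

\title{Maximal violation of macroscopic realism by quantum work fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The work performed on a driven quantum system is known to violate the three-time entropic Leggett-Garg inequality, by a fraction of a bit in the examples studied so far. We determine the largest violation that quantum mechanics allows, up to terms that vanish for large systems. For $d$ energy levels it is $\ln d-\ln\ln d-1+o(1)$, and a register of two-level systems attains this value at every finite temperature. For a thermal harmonic oscillator that receives a mean work of at most $W\hbar\omega$ it is $\ln W-\ln\ln W+o(1)$, and the same value holds for an inequality that involves work distributions only. We also show that a single driving protocol can give a violation of at least $[1/2-o(1)]\ln d$ at all temperatures, including infinite temperature.
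\end{abstract}

\maketitle

\section{Introduction}

Fluctuation theorems such as the Jarzynski relation \cite{Jarzynski97} carry over from classical to quantum physics when work is obtained from two projective energy measurements \cite{Talkner07,Campisi11}. Blattmann and M{\o}lmer \cite{Blattmann17} showed that a third measurement tells the two theories apart. Classical work obeys the Leggett-Garg inequalities of macroscopic realism \cite{Leggett85,Emary14}, including their entropic form \cite{Braunstein88,Morikoshi06,UshaDevi13}, whereas the work done on a driven two-level system or on a squeezed oscillator can violate them. Miller and Anders \cite{Miller18} derived inequalities for the moments and the characteristic function of work and optimized them for a two-level system. Rastegin \cite{Rastegin17} widened the range of violation for two and three levels by using Tsallis entropies.

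The entropic inequality is the natural test for a system with many levels, but its known violations are small. A two-level system gives about $0.13$ bits \cite{UshaDevi13,Katiyar13}, so that independent copies with $d$ levels in total give about $0.13\ln d$. For a precessing spin $j$ in the maximally mixed state, the relative violation decreases with $j$ \cite{UshaDevi13}. Cai \textit{et al.}\ \cite{Cai25} found that entropic violations in this model stay bounded at generic angles as $j\to\infty$. The value $\ln(2j+1)$ that they report at special angles concerns a different inequality, built on conditional mutual information.

Optimal violations are known for other tests. Budroni and Emary \cite{Budroni14} showed that the dichotomic inequality approaches its algebraic maximum if the measurement resolves more levels than the two recorded values (see Ref.~\cite{Baranwal26} for a critique of violations beyond the temporal Tsirelson bound). Schild and Emary \cite{Schild15} proved that a projective measurement with $m$ outcomes changes the probability of a later event by at most $1-1/m$, and that this value is attained. To our knowledge, the corresponding optimum for the entropic inequality has not been determined, for work or for any other observable.

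Here we ask: \textit{How far from macrorealistic can quantum work be?} Let $\Delta_E$ be the amount, in nats, by which the inequality of Ref.~\cite{Blattmann17} is violated. For a system with $d$ levels we prove that
\begin{equation}
 \label{eq:main_d}
 \sup\Delta_E=\ln d-\ln\ln d-1+O\Bigl(\frac{\ln\ln d}{\ln d}\Bigr),
\end{equation}
and for a thermal oscillator that receives a mean work of at most $W\hbar\omega$ we prove that
\begin{equation}
 \label{eq:main_W}
 \sup\Delta_E=\ln W-\ln\ln W+O\Bigl(\frac{\ln\ln W}{\ln W}\Bigr).
\end{equation}
The suprema run over all driving protocols. Each formula combines a general upper bound with an explicit protocol, in which the measurements resolve nothing beyond the recorded energy.

Section~\ref{sec:Work} defines the work distributions and the inequalities, and Sec.~\ref{sec:Bound} derives the quantum bound. In Secs.~\ref{sec:Levels} and \ref{sec:Oscillator} we show that it is attained by a multilevel system and by a harmonic oscillator. Section~\ref{sec:Hot} treats violations that do not depend on temperature, and Sec.~\ref{sec:Conclusion} concludes.

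\section{Work distributions and their Leggett-Garg inequalities}
\label{sec:Work}

Let a driven system have the Hamiltonians $H_\alpha=\sum_k E^\alpha_k\Pi^\alpha_k$ at the times $t_\alpha$, $\alpha=0,1,2$. The spectra are discrete, and the spectral projectors $\Pi^\alpha_k$ may have any rank. We write them in the Heisenberg picture, so that they contain the driving. The initial state $\rho_0$ commutes with $H_0$, as a thermal state does.

Two experiments are compared. In the \textit{interrupted} one the energy is measured at all three times, and the outcomes have the distribution
\begin{equation}
 \label{eq:joint3}
 p_{k_2,k_1,k_0}=\tr[\Pi^2_{k_2}\Pi^1_{k_1}\Pi^0_{k_0}\rho_0\Pi^0_{k_0}\Pi^1_{k_1}].
\end{equation}
Its marginals also describe measurements made only at $t_0,t_1$ or only at $t_1,t_2$, because the first measurement leaves $\rho_0$ unchanged on average. In the \textit{uninterrupted} experiment the middle measurement is omitted, and
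\begin{equation}
 \label{eq:joint2}
 \bar p_{k_2,k_0}=\tr[\Pi^2_{k_2}\Pi^0_{k_0}\rho_0\Pi^0_{k_0}].
\end{equation}
The work done between two measurements is $w_{\alpha'\alpha}=E^{\alpha'}-E^{\alpha}$.

We write $S$ for the Shannon entropy in nats, with a bar if it refers to Eq.~\eqref{eq:joint2}, and $h(x)=-x\ln x-(1-x)\ln(1-x)$. All entropies are assumed finite. Macroscopic realism and noninvasive measurability make both experiments marginals of one distribution. This implies \cite{UshaDevi13,Blattmann17}
\begin{equation}
 \label{eq:DeltaE}
 \Delta_E\equiv\bar S(E^2|E^0)-S(E^2|E^1)-S(E^1|E^0)\le0 .
\end{equation}
If each work value identifies the transition that produced it, the Leggett-Garg parameter of Ref.~\cite{Blattmann17} is $\mathcal K^{\text{en}}_3=-\Delta_E/2$. The same assumptions make the total work equal to $w_{10}+w_{21}$, and hence they also imply
\begin{equation}
 \label{eq:Deltaw}
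 \Delta_w\equiv\bar S(w_{20})-S(w_{21})-S(w_{10})\le0 .
\end{equation}
This form needs only three work histograms, and it remains valid when many transitions share a work value, as in the oscillator.

We shall use two standard facts \cite{Cover91}. The first is the Gibbs inequality, $S(q)\le-\sum_jq_j\ln\sigma_j$ for nonnegative weights with $\sum_j\sigma_j\le1$. The second is that a mixture of distributions $q^{(i)}$ with probabilities $\pi_i$ satisfies
\begin{equation}
 \label{eq:mixture}
 0\le S\Bigl(\sum_i\pi_iq^{(i)}\Bigr)-\sum_i\pi_iS(q^{(i)})\le S(\pi).
\end{equation}

\section{Quantum bound on the violation}
\label{sec:Bound}

We begin with a unit vector $\psi$ and two arbitrary projective measurements $\{\Pi^1_k\}$ and $\{\Pi^2_j\}$. Let
\begin{equation}
 q_j=\|\Pi^2_j\psi\|^2,\qquad p_{j,k}=\|\Pi^2_j\Pi^1_k\psi\|^2 ,
\end{equation}
and let $S(p)$ be the entropy of the joint distribution $p_{j,k}$. Fix $L\ge4$ and any positive weights $g_j$ with $\sum_jg_j\le1$ and $g_j\le e^{-L}$. We shall prove that
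\begin{equation}
 \label{eq:key}
 S(q)-S(p)\le-\sum_jq_j\ln g_j-\gamma(L),
\end{equation}
where
\begin{align}
 \label{eq:gamma}
 \gamma(L)&=1+\ln(L-2\ln L-1)-1/L\notag\\
 &=\ln L+1+O\Bigl(\frac{\ln L}{L}\Bigr).
\end{align}

The idea is to express both entropies through one family of projectors. Define the marginals $p_k=\sum_jp_{j,k}$ and $\tilde q_j=\sum_kp_{j,k}$, discard outcomes with $p_k=0$, and set
\begin{equation}
 \ell_k=-\ln p_k,\quad\lambda_j=-\ln\tilde q_j,\quad T=L-\ln L .
\end{equation}
The vectors $x_k=\Pi^1_k\psi/\sqrt{p_k}$ are orthonormal. For $t\ge0$,
\begin{equation}
 P_t=\sum_{j:\,\lambda_j>t}\Pi^2_j
\end{equation}
projects on the final outcomes that are rare when both measurements are made.

To bound $S(q)$ from above, we use the Gibbs inequality with $\sigma_j=(g_j+\tilde q_j/L)/(1+1/L)$. With the notation $(x)_+=\max\{x,0\}$, the assumption $-\ln g_j\ge L$ gives
\begin{align}
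 -\ln\sigma_j&\le1/L+\min\{-\ln g_j,\ \lambda_j+\ln L\}\notag\\
 &\le1/L-\ln g_j-(T-\lambda_j)_+ .
\end{align}
The last term is the length of the set of $t\in[0,T]$ with $\lambda_j\le t$. Averaging over $q$, we obtain
\begin{equation}
 \label{eq:Sq}
 S(q)\le\frac1L-\sum_jq_j\ln g_j-\int_0^T\|(1-P_t)\psi\|^2dt .
\end{equation}

To bound $S(p)$ from below, we note that $p_{j,k}$ cannot exceed either of its marginals. Thus $-\ln p_{j,k}\ge\ell_k+(\lambda_j-\ell_k)_+$. The last term is at least the length of the set of $t\in[0,T]$ with $\ell_k\le t<\lambda_j$, so that
\begin{equation}
 \label{eq:Sp}
 S(p)\ge\sum_kp_k\ell_k+\int_0^T\sum_{k:\,\ell_k\le t}p_k\|P_tx_k\|^2dt .
\end{equation}

The two integrands cannot both be small. For fixed $t$ let $z_k=|\langle x_k|(1-P_t)\psi\rangle|$. Bessel's inequality gives $\sum_kz_k^2\le\|(1-P_t)\psi\|^2$. Moreover,
\begin{equation}
 \sqrt{p_k}=\langle x_k|\psi\rangle\le\|P_tx_k\|+z_k ,
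\end{equation}
and the Cauchy-Schwarz inequality turns this into
\begin{equation}
 \label{eq:tradeoff}
 p_k\|P_tx_k\|^2+z_k^2\ge\frac{p_k}{1/p_k+1}=\frac{p_k^2}{1+p_k}.
\end{equation}
We sum Eq.~\eqref{eq:tradeoff} over all $k$ with $\ell_k\le t$ and integrate over $t\in[0,T]$. Together with Eqs.~\eqref{eq:Sq} and \eqref{eq:Sp}, this yields
\begin{align}
 \label{eq:sum}
 &\frac1L-\sum_jq_j\ln g_j-S(q)+S(p)\notag\\
 &\qquad\ge\sum_kp_k\Bigl[\ell_k+(T-\ell_k)_+\frac{p_k}{1+p_k}\Bigr].
\end{align}

With $y=1/p_k$, each square bracket is at least $(y\ln y+T)/(1+y)$. Put $\mu=1+\ln(L-2\ln L-1)$, which is well defined for $L\ge4$. Since $\mu\le1+\ln L$, we have $\mu+e^{\mu-1}\le T$. The minimum of $y\ln y-\mu y$ over $y>0$ is $-e^{\mu-1}$, and therefore
\begin{equation}
 y\ln y+T-\mu(1+y)\ge T-\mu-e^{\mu-1}\ge0 .
\end{equation}
The right-hand side of Eq.~\eqref{eq:sum} is thus at least $\mu$, which proves Eq.~\eqref{eq:key}.

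We now return to the three energy measurements. For each initial outcome $k_0$ we apply Eq.~\eqref{eq:key} to a purification $\psi_{k_0}$ of the post-measurement state, with weights $g$ that may depend on $k_0$. We average over $k_0$ and use
\begin{equation}
 S(E^2,E^1|E^0)\le S(E^2|E^1)+S(E^1|E^0),
\end{equation}
which holds for the distribution \eqref{eq:joint3}. The result is
\begin{equation}
 \label{eq:boundE}
 \Delta_E\le\langle-\ln g\rangle-\gamma(L),
\end{equation}
where $\langle\cdots\rangle$ is the average in the uninterrupted experiment.

For $\Delta_w$ we store the first outcome in a memory $M$. We apply Eq.~\eqref{eq:key} to the vector $\sum_{k_0}\sqrt{p_{k_0}}\,\psi_{k_0}\otimes\ket{k_0}_M$ and to the spectral projectors of $H_\alpha-\sum_{k_0}E^0_{k_0}\ket{k_0}\bra{k_0}_M$ for $\alpha=1,2$. Then $q$ is the uninterrupted distribution of $w_{20}$, and $p$ is the interrupted distribution of the pair $(w_{10},w_{10}+w_{21})$. Its entropy is at most $S(w_{10})+S(w_{21})$. For weights $g(w)$ on the work values we therefore have
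\begin{equation}
 \label{eq:boundw}
 \Delta_w\le\langle-\ln g(w_{20})\rangle-\gamma(L).
\end{equation}

Neither bound depends on the temperature, on degeneracies, or on the dimension of the Hilbert space.

\section{Maximal violation for a multilevel system}
\label{sec:Levels}

Suppose that the final energy takes $d\ge55$ values, and put $L=\ln d$. With $g_j=1/d$, Eq.~\eqref{eq:boundE} becomes
\begin{equation}
 \label{eq:upper_d}
 \Delta_E\le L-\ln(L-2\ln L-1)-1+1/L .
\end{equation}
This is the upper bound in Eq.~\eqref{eq:main_d}. We now construct a protocol that matches it, in a form that will also serve for the oscillator.

Let the spectra be nondegenerate, and number the levels $n=0,1,\dots$ by increasing energy. As in Ref.~\cite{Blattmann17}, we specify the driving by the unitary matrices $\bar U_{1,0}$ and $\bar U_{2,1}$ between the instantaneous eigenbases. We group the lowest $rJ$ levels into $J$ blocks of $r$ levels,
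\begin{equation}
 \ket{n}=\ket a\otimes\ket b,\qquad n=a+br,
\end{equation}
with $0\le a<r$ and $0\le b<J$. Both matrices act as the identity on any higher levels.

For an integer $m$ with $8\le m\le J$, define
\begin{equation}
 \ket u=\frac1{\sqrt m}\sum_{b=0}^{m-1}\ket b .
\end{equation}
Let $\ket v$ be either $\ket u$ itself or a unit vector supported on the blocks $b\ge m$. In the first case put $R=1$. In the second case let $R$ exchange $\ket u$ and $\ket v$ and fix all vectors orthogonal to both. Let $B$ be any unitary on the block index with $B\ket0=\ket u$, and let $F$ be the $r\times r$ Fourier matrix, for which $|F_{a'a}|^2=1/r$. The protocol is
\begin{align}
 \label{eq:protocol}
 \bar U_{1,0}&=1\otimes B,\notag\\
 \bar U_{2,1}&=(1\otimes R)\bigl[F\otimes\ket u\bra u+1\otimes(1-\ket u\bra u)\bigr].
\end{align}
The second step acts fully on the coherent superposition $\ket u$, but only with probability $1/m$ on each of its components. This is the mechanism behind the value $1-1/m$ of Ref.~\cite{Schild15}. Here it controls whether a large amount of entropy is produced.

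Consider an initial level $\ket a\otimes\ket0$ in the lowest block. The middle measurement has entropy $\ln m$. Without it, the final state is $F\ket a\otimes\ket v$, whose energy distribution has the entropy
\begin{equation}
 S_*=\ln r-\sum_b|v_b|^2\ln|v_b|^2 .
\end{equation}
With it, the second step starts from some $\ket a\otimes\ket b$ with $b<m$ and produces
\begin{equation}
 \label{eq:column}
 \ket a\otimes\Bigl(\ket b-\frac{\ket u}{\sqrt m}\Bigr)+\frac1{\sqrt m}F\ket a\otimes\ket v .
\end{equation}
The final outcomes fall into three classes.

(i) The level is unchanged.

(ii) The level is $\ket a\otimes\ket{b'}$ with $b'<m$ and $b'\ne b$. The amplitude is $-1/m$ if $v\ne u$, and $-(1-F_{aa})/m$ if $v=u$. This class has fewer than $m$ members and probability at most $4/m$.

(iii) Any other level is found. Only the last term of Eq.~\eqref{eq:column} contributes, so the probability is at most $1/m$. The entropy within this class is $S_*$ if $v\ne u$, and $\ln[(r-1)m]\le S_*$ if $v=u$.

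By Eq.~\eqref{eq:mixture}, the energy distribution of the state \eqref{eq:column} has entropy at most $S_*/m+\epsilon_m$, where
\begin{equation}
 \epsilon_m=h\Bigl(\frac4m\Bigr)+h\Bigl(\frac1m\Bigr)+\frac{4\ln m}m=O\Bigl(\frac{\ln m}m\Bigr).
\end{equation}

Let $\tau$ be the initial population outside the lowest block. For nondegenerate spectra $\Delta_E$ is linear in the initial populations, and for this protocol every conditional entropy lies between $0$ and $\ln(rJ)$. It follows that
\begin{equation}
 \label{eq:lower}
 \Delta_E\ge S_*-\ln m-\frac{S_*}m-\epsilon_m-3\tau\ln(rJ).
\end{equation}
The two main losses are $\ln m$ in the first interval and $S_*/m$ in the second. Their sum is smallest at $m=S_*$, where it equals $\ln S_*+1$.

For the $d$-level system we choose $J=m=\lceil L\rceil$, $r=\lfloor d/m\rfloor$ and $v=u$. Then $\ln(d-m)\le S_*\le L$, and Eq.~\eqref{eq:lower} gives
\begin{equation}
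 \label{eq:lower_d}
 \Delta_E\ge L-\ln L-1-O\Bigl(\frac{\ln L}L\Bigr)-3\tau L .
\end{equation}
Equations~\eqref{eq:upper_d} and \eqref{eq:lower_d} prove Eq.~\eqref{eq:main_d} for every initial state with $\tau\le1/L^2$.

This condition does not require a cold system. For thermal populations $p_0\ge p_1\ge\dots$ we have $r\sqrt{p_r}\le\sum_n\sqrt{p_n}$, and hence
\begin{equation}
 \tau\le\sqrt{p_r}\sum_n\sqrt{p_n}\le\frac{Z(\beta/2)^2}{rZ(\beta)},
\end{equation}
where $Z(\beta)$ is the partition function of $H_0$. Take $N$ two-level systems whose splittings are at least $\varepsilon$ and generic, so that the $d=2^N$ energies are distinct. Then
\begin{equation}
 \frac{Z(\beta/2)^2}{Z(\beta)}\le\Bigl[1+\frac1{\cosh(\beta\varepsilon/2)}\Bigr]^N,
\end{equation}
while $r$ is of order $2^N/N$. For every fixed $\beta\varepsilon>0$, the weight $\tau$ is exponentially small in $N$. At any finite temperature, collective driving of the register therefore gives a violation of $N-\log_2N-O(1)$ bits, compared with about $0.13N$ bits for independent driving.

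The optimum does not require the middle measurement to change the distribution of the final energy. Suppose that only the lowest block is populated, and uniformly so, as in the thermal state of a narrow band below a large gap. In the uninterrupted experiment the final energy is uniform on the lowest $rm$ levels. In the interrupted one, the state after the middle measurement is maximally mixed on these levels, and $\bar U_{2,1}$ preserves it. The two-time conditions of no-signaling in time \cite{Kofler13} then hold exactly, and the whole violation resides in the correlations.

\section{Maximal violation for a harmonic oscillator}
\label{sec:Oscillator}

An oscillator has infinitely many levels, and the relevant resource is the work spent on it. We take the same frequency $\omega$ at the three measurement times and set $\hbar\omega=1$, so that all work values are integers. The initial state is thermal, with fixed $\beta>0$ and mean occupation $\bar n$. We allow any driving for which $\langle w_{20}\rangle\le W$ in the uninterrupted experiment, and we let $W\to\infty$. The constants in the error terms may depend on $\beta$.

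For the upper bound we choose
\begin{equation}
 g(w)=\frac1{\mathcal N}
 \begin{cases}
  e^{-w/W}, & w\ge0,\\
  e^{w/\sqrt W}, & w<0.
 \end{cases}
\end{equation}
The normalization obeys $W\le\mathcal N\le W+1+\sqrt W$, so we may take $L=\ln W$. For each initial level, $g$ also defines admissible weights on the final levels. The oscillator cannot lose more quanta than it initially has. The negative part of $w_{20}$ thus has mean at most $\bar n$, and the positive part has mean at most $W+\bar n$. Consequently
\begin{align}
 \langle-\ln g\rangle&\le\ln\mathcal N+\frac{W+\bar n}W+\frac{\bar n}{\sqrt W}\notag\\
 &=\ln W+1+O(W^{-1/2}),
\end{align}
and Eqs.~\eqref{eq:boundE} and \eqref{eq:boundw} give
\begin{equation}
 \label{eq:upper_W}
 \Delta_E,\ \Delta_w\le\ln W-\ln\ln W+O\Bigl(\frac{\ln\ln W}{\ln W}\Bigr).
\end{equation}
This applies in particular to the squeezing protocols of Ref.~\cite{Blattmann17}.

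To attain the bound we use the protocol \eqref{eq:protocol}, which is not a squeezing transformation. We set
\begin{equation}
 m=\lceil\ln W\rceil,\quad r=\lceil\sqrt W\rceil,\quad\nu=\frac Wr-m-2 ,
\end{equation}
and $J=m+\lceil\nu^2\rceil$. For $v$ we take the truncated geometric profile $|v_{m+i}|^2\propto e^{-i/\nu}$, $0\le i<\lceil\nu^2\rceil$. Its normalization sum is $\nu+O(1)$, and the mean of $i$ lies between $\nu-O(1)$ and $\nu$. Its entropy is therefore $\ln\nu+1+O(1/\nu)$, which gives
\begin{equation}
 \label{eq:Sstar}
 S_*=\ln W+1+O(W^{-1/2}\ln W).
\end{equation}

The population outside the lowest block, $\tau=e^{-\beta r}$, decays faster than any power of $W$. The mean work is at most
\begin{equation}
 r(\nu+m+1)+\tau rJ=W-r+\tau rJ,
\end{equation}
which is below $W$ for large $W$. Inserting Eq.~\eqref{eq:Sstar} in Eq.~\eqref{eq:lower}, we find that $\Delta_E$ matches Eq.~\eqref{eq:upper_W}. This proves Eq.~\eqref{eq:main_W}.

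The same protocol is optimal for $\Delta_w$. All work values satisfy $|w|<rJ$. By Eq.~\eqref{eq:mixture}, conditioning on a start in the lowest block changes each work entropy by at most $h(\tau)+\tau\ln(2rJ)$, which is negligible. Under this condition, $\bar S(w_{20})\ge\bar S(w_{20}|E^0)=S_*$, and $w_{10}=br$ has entropy $\ln m$.

For $w_{21}$ we use the three classes of Sec.~\ref{sec:Levels}, whose probabilities are now independent of $a$ and $b$. In class (i) the work vanishes, and in class (ii) it takes fewer than $2m$ values. In class (iii) it equals $n_2-a-br$, where the final level $n_2$ has entropy $S_*$, the index $b$ has entropy $\ln m$, and the thermal index $a$ has entropy $O(1)$. Hence $S(w_{21})\le S_*/m+O(m^{-1}\ln m)$. Together with Eq.~\eqref{eq:upper_W}, these estimates yield
\begin{equation}
 \sup\Delta_w=\ln W-\ln\ln W+O\Bigl(\frac{\ln\ln W}{\ln W}\Bigr).
\end{equation}

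The conflict with classical work is easy to see in this protocol. For a start in the lowest block, the work measured in the first interval is at most of order $\sqrt W\ln W$. The work measured in the second interval is exactly zero with probability $(1-1/m)^2\to1$. Yet the work measured over both intervals together is typically of order $W$.

Inverting Eq.~\eqref{eq:main_W} gives the energy cost of a violation. At any fixed temperature, the least mean work needed to violate either inequality by $\Delta$ nats is
\begin{equation}
 [1+o(1)]\,\hbar\omega\,\Delta\,e^{\Delta},\qquad\Delta\to\infty .
\end{equation}

\section{Temperature-independent violation for a register of two-level systems}
\label{sec:Hot}

The protocol \eqref{eq:protocol} needs most levels to be nearly empty at $t_0$, which excludes infinite temperature. That case is of special interest, since an unread projective measurement leaves the maximally mixed state unchanged. We show that at least half of the maximal violation survives there. More precisely, for every $\kappa>0$ and all sufficiently large $d=2^N$, there is a protocol with $\bar U_{2,1}=\bar U_{1,0}$ such that
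\begin{equation}
 \label{eq:half}
 \Delta_E\ge\Bigl(\frac12-\kappa\Bigr)\ln d
\end{equation}
for all nondegenerate spectra and all initial populations.

Label the levels by bit strings $x\in\{0,1\}^N$, and let $X^c\ket x=\ket{x\oplus c}$ flip the bits marked by $c$. We use commuting multi-spin flips of the kind studied by Shepherd and Bremner \cite{Shepherd09},
\begin{equation}
 \label{eq:flips}
 \bar U(\theta)=\exp\Bigl(i\theta\sum_{l=1}^M\xi_lX^{c_l}\Bigr),\qquad\xi_l=\pm1 ,
\end{equation}
with the same angle $\theta$ in both intervals. The probability of the transition $x\to x\oplus y$ is $Q_\theta(y)=|\bra y\bar U(\theta)\ket0|^2$, independently of $x$. For every initial state, therefore,
\begin{equation}
 \Delta_E=S(Q_{2\theta})-2S(Q_\theta).
\end{equation}

At small angles, doubling $\theta$ makes each flip four times as likely. This is the familiar source of entropic violations \cite{Braunstein88,UshaDevi13}, but for single-spin flips it produces little entropy. We instead take many more flips than there are spins and choose their patterns at random, so that the flips of the uninterrupted run just fill the register.

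Fix $0<\theta<\pi/4$ and $0<\delta<1/4$, put $L=\ln d$, and let
\begin{equation}
 \label{eq:M}
 M=\Bigl\lfloor\frac{(1-2\delta)L}{h(\sin^22\theta)}\Bigr\rfloor .
\end{equation}
Choose all $c_l$ and $\xi_l$ independently and uniformly, and write $\mathbb E$ for the average over this choice. In Appendix~\ref{app:hash} we prove that, as $N\to\infty$,
\begin{align}
 \mathbb E\,S(Q_\theta)&\le Mh(\sin^2\theta),\label{eq:hash_up}\\
 \mathbb E\,S(Q_{2\theta})&\ge[1-4\delta-o(1)]L .\label{eq:hash_low}
\end{align}
Some choice does at least as well as the average, and for it
\begin{equation}
 \frac{\Delta_E}L\ge1-4\delta-\frac{2h(\sin^2\theta)}{h(\sin^22\theta)}-o(1).
\end{equation}
Since $h(x)\sim x\ln(1/x)$ for small $x$, the ratio of the two binary entropies tends to $1/4$ as $\theta\to0$. Taking first $\theta$ and $\delta$ small and then $N$ large proves Eq.~\eqref{eq:half}.

\section{Conclusion}
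\label{sec:Conclusion}

We have determined how strongly quantum work can violate the three-time entropic Leggett-Garg inequality. With $d$ levels, the optimum falls short of the algebraic limit $\ln d$ by $\ln\ln d+1$, up to a vanishing correction. For an oscillator the violation is unbounded at every finite temperature, and its cost in mean work is asymptotically $\hbar\omega\,\Delta e^\Delta$. The small values found in earlier examples are thus properties of those particular drivings. Since Eq.~\eqref{eq:key} holds for arbitrary projective measurements, Eq.~\eqref{eq:main_d} is also the asymptotic quantum bound of this inequality for any observable with $d$ outcomes.

These results assume sharp energy measurements and unrestricted control. We have not determined the optimum under local driving or finite energy resolution, nor its exact value for small $d$. The maximally mixed state also remains open. There, Eqs.~\eqref{eq:upper_d} and \eqref{eq:half} only place the coefficient of $\ln d$ between $1/2$ and $1$. Its value would show whether a nearly maximal violation needs some initial purity, or whether the driving alone can produce it.

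\appendix

\section{Entropy generated by random spin flips}
\label{app:hash}

We prove Eqs.~\eqref{eq:hash_up} and \eqref{eq:hash_low} by adapting the random binning argument of source coding \cite{Cover91} to amplitudes. Expanding Eq.~\eqref{eq:flips} gives
\begin{equation}
 \label{eq:expand}
 \bar U(\theta)\ket0=\sum_{s\in\{0,1\}^M}\alpha_\theta(s)\,\xi^s\ket{Cs}.
\end{equation}
Here $\alpha_\theta(s)=(\cos\theta)^{M-|s|}(i\sin\theta)^{|s|}$, where $|s|$ is the number of ones in $s$, while $\xi^s=\prod_l\xi_l^{s_l}$ and $Cs=\bigoplus_ls_lc_l$. The distribution $\pi_\theta(s)=|\alpha_\theta(s)|^2$ describes $M$ independent bits, each equal to $1$ with probability $\sin^2\theta$.

The average of $\xi^s\xi^{s'}$ over the signs is $\delta_{s,s'}$. For fixed $C$, the sign average of $Q_\theta$ is therefore the distribution of $Cs$ with $s$ drawn from $\pi_\theta$. Its entropy is at most $S(\pi_\theta)=Mh(\sin^2\theta)$, and concavity of the entropy gives Eq.~\eqref{eq:hash_up}.

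For the angle $2\theta$, call $s$ \textit{typical} if
\begin{equation}
 e^{-(1-\delta)L}\le\pi_{2\theta}(s)\le e^{-(1-3\delta)L}.
\end{equation}
By Eq.~\eqref{eq:M} and the law of large numbers, the typical strings have total probability $1-o(1)$. There are at most $e^{(1-\delta)L}$ of them. Call a typical $s$ \textit{isolated} if no other typical $s'$ has $Cs'=Cs$. Two different strings collide with probability $e^{-L}$ over the choice of $C$, so a typical string fails to be isolated with probability at most $e^{-\delta L}$.

Split the vector \eqref{eq:expand} at angle $2\theta$ as $\phi+\chi$, where $\phi$ contains the isolated strings. Each squared component of $\phi$ is at most $e^{-(1-3\delta)L}$. The splitting does not depend on the signs, so the sign average of $\|\chi\|^2$ is the total probability of the remaining strings. Hence $\mathbb E\|\chi\|^2=o(1)$.

Finally, let $Y$ be the set of $y$ with $Q_{2\theta}(y)>e^{-(1-4\delta)L}$. It has at most $e^{(1-4\delta)L}$ elements, and so
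\begin{equation}
 Q_{2\theta}(Y)\le2\sum_{y\in Y}|\phi_y|^2+2\|\chi\|^2\le2e^{-\delta L}+2\|\chi\|^2 .
\end{equation}
The outcomes outside $Y$ alone give
\begin{equation}
 S(Q_{2\theta})\ge[1-Q_{2\theta}(Y)](1-4\delta)L .
\end{equation}
Averaging this inequality proves Eq.~\eqref{eq:hash_low}.

\end{document}
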